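\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{\bf Adaptive Sensing for Best Arm Identification in Linear Bandits: the Largest Gain is of Order $\sqrt d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how much adaptive sensing can reduce the number of measurements needed to find an $\eps$-optimal arm in a linear bandit with confidence $1-\delta$. Over all action sets in $\R^d$, the largest ratio between the non-adaptive and the adaptive minimax sample complexity is of order $1+\sqrt{d/\log(1/\delta)}$. This follows from a new lower bound for adaptive procedures on an arbitrary action set, which a two-phase procedure attains up to absolute constants. We also show that the rank-one matrices achieve the largest ratio up to a logarithm at constant confidence, and that the ratio is bounded whenever the action set induces a uniformly convex norm.
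\end{abstract}

\section{Introduction}\label{sec:intro}

In a linear bandit an experimenter takes noisy measurements of $\ip{x}{\theta}$, where $\theta\in\R^d$ is unknown and the arm $x$ belongs to a known action set $\X$. A basic task is to find an arm whose value is within $\eps$ of the best. The measurements can be planned in advance, as in classical experimental design, or chosen one at a time in response to the data. The second option is harder to implement, so one would like to know what it can save. At constant confidence a fixed design always succeeds with order $d^2/\eps^2$ measurements, and every procedure needs order $d/\eps^2$. The \emph{gain} of adaptivity, meaning the ratio of the two sample complexities, is therefore at most of order $d$. Maiti, Xu and Jamieson \cite{MXJ} recently gave the first action set on which the gain is a power of $d$. How large can the gain be? Which features of the action set make it possible? We answer the first question up to absolute constants, and give sharp necessary conditions for the second.

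\textbf{Contributions.} Our two-phase procedure parallels an idea that Castro and T\'anczos \cite{CT} developed for the recovery of structured supports. Detecting a signal in a group of coordinates is much cheaper than estimating it. A procedure can thus locate the relevant group in a \emph{search phase}, and pay for estimation in that group alone in a \emph{refinement phase}. If $\X$ is a union of orthogonal $r$-dimensional balls, the two phases cost $d/\eps^2$ and $r^2/\eps^2$, while a fixed design costs $dr/\eps^2$. We show that this accounting holds, as a pair of inequalities, for \emph{every} action set. The role of $r$ is played by the Dvoretzky dimension $b$ of the norm $\|\theta\|=\max_{x\in\X}|\ip x\theta|$.

Let $\A/\eps^2$ and $\N/\eps^2$ be the adaptive and non-adaptive minimax sample complexities at confidence $1-\delta$, and let $L=\log(1/\delta)$. Up to absolute constants, we prove the following.
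\begin{itemize}
\item \textbf{Arbitrary action sets:} $dL+b^2\lesssim\A\le\N\lesssim dL+db$ (Proposition~\ref{prop:sandwich}).
\item \textbf{The largest gain:} $\sup_\X\N/\A\asymp1+\sqrt{d/L}$. More precisely $\N\lesssim d\sqrt\A$ when $L\le d$, and this is attained at every possible order of $\A$ (Proposition~\ref{prop:main}).
\item \textbf{Rank-one matrices:} at constant confidence this familiar action set has gain at least of order $\sqrt d/\log d$ (Propositions~\ref{prop:rankone} and~\ref{prop:nonadapt}).
\item \textbf{Geometry:} the gain is at most of order $s$, the height of the tallest separated dyadic tree in the unit ball of $\|\cdot\|$. This determines $\A$ for all uniformly convex norms (Propositions~\ref{prop:tree} and~\ref{prop:convex}).
\end{itemize}
Table~\ref{table} lists the resulting rates for several action sets.

\begin{table}[h]
\caption{Scaling laws for $\eps^2$ times the number of measurements, with $\delta=1/10$. The constants in the third row depend on $p$.}
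\label{table}
\begin{center}
\begin{tabular}{l|c|c|c|}
& Non-Adaptive Sensing & \multicolumn{2}{c|}{Adaptive Sensing}\\
& (necessary) & (necessary) & (sufficient)\\ \hline\hline
unions of $r$-dimensional balls & $dr$ & $d+r^2$ & $d+r^2$\\ \hline
rank-one $\sqrt d\times\sqrt d$ matrices & $d^{3/2}$ & $d$ & $d\log d$\\ \hline
$\ell_p$ ball, $1<p\le2$ & $d^{3-2/p}$ & $d^{3-2/p}$ & $d^{3-2/p}$\\ \hline
any set with $b\asymp d$ & $d^2$ & $d^2$ & $d^2$
\end{tabular}
\end{center}
\end{table}

\textbf{Related work.} The closest work is \cite{MXJ}. It characterizes the complexity of fixed designs by $dL$ plus a squared Gaussian width, a quantity used for pure exploration in \cite{KJKJ}. It also shows that the gain is at most logarithmic for several particular action sets, and obtains the polynomial separation through a subroutine that estimates a Euclidean norm. The fixed design of Lemma~\ref{lem:fixed}, the unions of balls and the idea of comparing blocks by their norms should be credited to that line of work. We prove the versions we need in order to be self-contained. What was missing is a converse. To our knowledge the best adaptive lower bound for a general action set had order $dL$, which allows a gain as large as $d$.

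The change of measure in Lemma~\ref{lem:search} is standard \cite{SLM,FJJR}. Gaussian priors were used in \cite{RT} to prove lower bounds on the sphere, and \cite{LS} treats other specific action sets. Bounding the information in adaptive measurements by their total energy is also the method of \cite{ACD,CT}. Lemma~\ref{lem:refine} applies these ideas without any symmetry of the action set. For noiseless measurements and linear estimation problems, the largest gain of adaptivity is studied in \cite{KNU}.

For matrix-valued parameters, power iterations are known to improve on general linear bandit methods \cite{HHK}, and \cite{LH} treats parameters of rank one. The bounds there use a rank or eigengap condition, or have a worse dependence on $\eps$. Proposition~\ref{prop:rankone} makes no assumption on the parameter. It uses Oja's iteration \cite{Oja}, analyzed through the growth of the unnormalized iterate as in \cite{AL}. Section~\ref{sec:geometry} turns an optimizer into an estimator, an idea that appears in private query release \cite{GHRU}. We count the steps of that reduction in the manner of \cite{Lit}, using the trees of James \cite{James}.

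Section~\ref{sec:setting} fixes the model and the tools we cite. Section~\ref{sec:size} determines the largest gain, first giving procedures and then lower bounds. Section~\ref{sec:geometry} relates the gain to the shape of the action set, and Section~\ref{sec:final} lists what remains open.

\section{Problem Setting}\label{sec:setting}

Let $\X\subset\R^d$ be a compact set that spans $\R^d$, with $d\ge2$. The parameter $\theta\in\R^d$ is arbitrary. We observe
\[
Y_i=\ip{x_i}{\theta}+\xi_i,\qquad i=1,\dots,\tau,
\]
where $x_i\in\X$ and the $\xi_i$ are independent standard normal variables. In an adaptive procedure, the choice of $x_i$ and the decision to stop may depend on earlier observations and on internal randomness. In a non-adaptive procedure, $\tau$ and $x_1,\dots,x_\tau$ are drawn before anything is observed. The \emph{cost} of a procedure is $\sup_\theta\E_\theta\tau$.

\subsection{Inference Goals}

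After stopping, the procedure returns a point $\hat z$ of a compact set $\Z\subset\R^d$. We take $\Z=\X$ unless we say that $\Z$ is arbitrary. A point $z\in\Z$ is $\eps$-optimal if $\ip z\theta\ge\max_{z'\in\Z}\ip{z'}\theta-\eps$. A procedure is \emph{correct} if
\[
\P_\theta(\hat z\text{ is $\eps$-optimal})\ge1-\delta\qquad\text{for all }\theta\in\R^d .
\]
Throughout, $0<\eps\le1$, $0<\delta\le1/10$ and $L=\log(1/\delta)$. We write $\A/\eps^2$ and $\N/\eps^2$ for the infimal cost of correct adaptive and non-adaptive procedures. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants. The Euclidean norm is $|\cdot|$, and $\|\theta\|=\max_{x\in\X}|\ip x\theta|$.

For a centered Gaussian vector $G$ with covariance $\Gamma$ put
\[
W(G)=\E\max_{z\in\Z}\ip zG,\qquad D(G)^2=\max_{z,z'\in\Z}(z-z')^T\Gamma(z-z'),\qquad \sigma(G)^2=\max_{x\in\X}x^T\Gamma x .
\]
A \emph{design} is a finitely supported probability $\lambda$ on $\X$ for which $\Sigma_\lambda=\sum_x\lambda(x)xx^T$ is invertible. Let $G_\lambda\sim N(0,\Sigma_\lambda^{-1})$. The width and the Dvoretzky dimension of $\X$ are
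\[
w=\inf_\lambda\E\|G_\lambda\|,\qquad b=\sup_{G\ne0}\left(\frac{\E\|G\|}{\sigma(G)}\right)^2 .
\]
Writing $G=\Gamma^{1/2}g$ with $g$ standard normal gives $\|G\|\le\sigma(G)|g|$, so $b\le d$. Up to constants, $b$ is the largest dimension of a subspace on which $\|\cdot\|$ is within a factor two of a Euclidean norm \cite[Chapter 4]{Pisier}. Our proofs use only the definition.

We rely on the following known facts.
\begin{itemize}
\item[(F1)] There is a design $\lambda^*$ with $\sigma(G_{\lambda^*})^2\le d$ \cite{KW}.
\item[(F2)] For finitely many $v_j\in\R^k$ there are weights $c_j\ge0$, at most $9k$ of them non-zero, with $\sum v_jv_j^T\preceq\sum c_jv_jv_j^T\preceq4\sum v_jv_j^T$ \cite{BSS}.
\item[(F3)] Let $h=\max_{u\in U}\ip uG$ with $U$ compact, and let $\Var\ip uG\le\sigma^2$ on $U$. Then $\Var h\le\sigma^2$ and $\P(h>\E h+\sigma\sqrt{2t})\le e^{-t}$ \cite{BLM}.
\item[(F4)] For a centered Gaussian vector and any norm, $\P(\|G-c\|\le r)\le\P(\|G\|\le r)$ for all $c$ and $r$ \cite{And}.
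\end{itemize}
Finally, the sensing and stopping rules do not involve $\theta$, so they cancel in Bayes' formula. Under a Gaussian prior, the posterior given the data and the internal randomness is therefore Gaussian. Its precision is the prior precision plus $\sum_{i\le\tau}x_ix_i^T$.

\section{Size of the gain}\label{sec:size}

\subsection{Procedures}

We begin with the non-adaptive benchmark, which will also serve as a refinement phase. Let $\Z$ be arbitrary and let $\lambda$ be a design. Apply (F2) to the vectors $\sqrt{\lambda(x)}\,(x,1)\in\R^{d+1}$. This gives weights $\lambda'$ on at most $9(d+1)$ arms, with total mass at most $4$ and $\sum_x\lambda'(x)xx^T\succeq\Sigma_\lambda$. Measure each arm $\lceil n\lambda'(x)\rceil$ times, for a total of at most $4n+9(d+1)$ measurements.

The error of the least squares estimate is centered Gaussian with covariance at most $\Sigma_\lambda^{-1}/n$. After adding independent noise we may assume that it has the law of $G_\lambda/\sqrt n$. Return a maximizer of the estimated value. Its loss is at most $\max_{z,z'}\ip{z-z'}{G_\lambda}/\sqrt n$. By (F3) this is at most $(2W(G_\lambda)+D(G_\lambda)\sqrt{2L})/\sqrt n$ with probability $1-\delta$. Solving for $n$ gives the next statement.

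\begin{lemma}\label{lem:fixed}
For arbitrary $\Z$ and every design $\lambda$ there is a correct non-adaptive procedure of cost $\lesssim d+\big(W(G_\lambda)^2+D(G_\lambda)^2L\big)/\eps^2$.
\end{lemma}

For $\Z=\X$ let $\lambda$ be the average of $\lambda^*$ and a design that nearly attains $w$. Its inverse matrix is at most twice that of either design. Hence $W(G_\lambda)\le2w$ and $D(G_\lambda)^2\le8d$. Moreover $w^2\le(\E\|G_{\lambda^*}\|)^2\le bd$ by (F1). Therefore
\begin{equation}\label{eq:fixed}
\N\lesssim dL+w^2\le dL+db .
\end{equation}

\subsubsection{Unions of balls}

Let $1\le r\le d$. Split the coordinates into $k=\lceil d/r\rceil$ blocks of size $r$, the last one possibly smaller. Let $\U_{d,r}$ be the union of the Euclidean unit balls of the blocks. The best value in a block is the Euclidean norm of the corresponding part of $\theta$. This norm can be estimated far more cheaply than its direction. A result of this kind is in \cite{MXJ}, and Appendix~\ref{app:norm} gives a proof.

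\begin{lemma}\label{lem:norm}
Let $\theta\in\R^r$, $0<\eps\le1$ and $0<\gamma\le1/2$. With $O(r\log(1/\gamma)/\eps^2)$ measurements from the Euclidean unit ball one can estimate $|\theta|$ within $\eps$, with probability at least $1-\gamma$.
\end{lemma}

The search phase discards blocks by median elimination \cite{EMM}. In round $j=1,2,\dots$ there are $k_j$ surviving blocks. We estimate each of their norms with accuracy $\eps_j=\frac{\eps}{16}(3/4)^{j-1}$ and error probability $\delta_j=2^{-j}\delta/6$. We keep the $\lceil k_j/2\rceil$ blocks with the largest estimates, and stop when one block is left.

Suppose that in round $j$ the best surviving block is estimated accurately, and fewer than $\lceil k_j/2\rceil$ blocks are estimated inaccurately. Then the best block is kept, or else an accurately estimated block with at least the same estimate is kept. In either case the largest surviving norm drops by at most $2\eps_j$. By Markov's inequality the supposition fails with probability at most $3\delta_j$. With probability $1-\delta/2$, the norm of the last block is thus within $\sum_j2\eps_j\le\eps/2$ of the largest. Since $k_j\le4k/2^j$ in every round that takes place, the number of measurements is
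\[
\lesssim\frac{kr}{\eps^2}\sum_{j\ge1}(8/9)^j(L+j)\lesssim\frac{dL}{\eps^2}.
\]

The refinement phase applies Lemma~\ref{lem:fixed} to the last block, with parameters $\eps/2$ and $\delta/2$ and the uniform design on its coordinate vectors. Here $W\le r$ and $D^2\le4r$, so the cost is $O((r^2+rL)/\eps^2)$. We have shown the following.

\begin{proposition}\label{prop:balls}
The action set $\U_{d,r}$ satisfies $\A\lesssim dL+r^2$.
\end{proposition}

\subsubsection{Rank-one matrices}

Let $d=m^2$ and $\X=\{uv^T:u,v\in\R^m,\ |u|=|v|=1\}$. The arm $uv^T$ has value $u^T\theta v$, and $\|\cdot\|$ is the operator norm. The best value is the top eigenvalue $\mu$ of
\[
H=\begin{pmatrix}0&\theta\\ \theta^T&0\end{pmatrix}.
\]
For a real vector $y$ with $|y|\le1$, each coordinate of $Hy$ is the value of an arm multiplied by a known number in $[0,1]$. So $2m$ measurements, with noise added as needed, give $Hy$ plus a standard normal vector. For a complex unit vector $y$, $4m$ measurements give $Hy+\zeta$, where $\zeta$ has independent standard normal real and imaginary parts.

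The search phase finds a subspace that contains a good vector and on which the spectrum of $H$ has bounded spread. Measure each entry of $\theta$ exactly $\lceil1600/\eps^2\rceil$ times, and form the estimate $\hat H$. An $m\times m$ standard normal matrix has expected operator norm at most $2\sqrt m$. Hence $F=H-\hat H$ has operator norm at most $\eps\sqrt m$ with probability at least $0.95$. We condition on a value of $\hat H$ with this property. Let $\hat\mu$ be its top eigenvalue, let $V$ be the span of its eigenvectors with eigenvalue at least $\hat\mu-3m\eps$, and let $\Pi$ be the projection onto $V$.

Let $y$ be a top unit eigenvector of $H$ and put $y'=y-\Pi y$. On $V^\perp$ the eigenvalues of $\mu I-\hat H$ are at least $2m\eps$, and $(\mu I-\hat H)y'=(I-\Pi)Fy$. Therefore $|y'|\le1/(2\sqrt m)$ and $|\Pi y|\ge1/2$. Using $(\mu I-H)y=0$ we get
\[
(\Pi y)^T(\mu I-H)\Pi y=y'^T(\mu I-H)y'=y'^TF\Pi y\le\frac\eps2|\Pi y|\le\eps|\Pi y|^2 .
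\]
So $V$ contains a vector whose Rayleigh quotient is at least $\mu-\eps$. Let $B$ be the restriction of $\Pi H\Pi-(\hat\mu+\eps\sqrt m)I$ to $V$. Its eigenvalues lie in $[-5m\eps,0]$, and the largest one, $\beta$, is at least $-2\eps\sqrt m$.

The refinement phase runs in the complexification of $V$. Set $\eta=\eps/(20m)$ and $T=\lceil20m\log(4m)/\eps^2\rceil$. Let $y_0$ have independent standard normal real and imaginary parts in $V$, and iterate
\[
y_{i+1}=y_i+\eta\big(By_i+|y_i|\,\Pi\zeta_i\big),\qquad i=0,\dots,T-1 .
\]
Each step takes $4m$ measurements. Let $g_i=\beta-y_i^*By_i/|y_i|^2\ge0$. We bound the $g_i$ by comparing the growth of $y_i$ with the growth of its top component.

Since $0\preceq\beta I-B\preceq5m\eps I$, we have $|By_i|^2/|y_i|^2\le2\beta^2+10m\eps g_i\le8m+10m\eps g_i$. Also $\E|\Pi\zeta_i|^2\le4m$ and $10m\eps\eta\le1$. From $\log t\le t-1$ we obtain
\begin{equation}\label{eq:up}
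\E\left(\log\frac{|y_{i+1}|^2}{|y_i|^2}\,\Big|\,y_i\right)\le2\eta(\beta-g_i)+\eta^2(12m+10m\eps g_i)\le2\eta\beta-\eta g_i+12m\eta^2 .
\end{equation}
Let $a_i\in\mathbb C$ be the coordinate of $y_i$ along a real top unit eigenvector of $B$. Given $y_i$, the variable $a_{i+1}$ equals $(1+\eta\beta)a_i$ plus a rotation invariant complex variable. The mean of $\log|\cdot|$ over a circle is at least its value at the center; this is why we use complex iterates. As $|\eta\beta|\le1/10$ and $\beta^2\le4m$,
\begin{equation}\label{eq:down}
\E\left(\log\frac{|a_{i+1}|^2}{|a_i|^2}\,\Big|\,y_i\right)\ge2\log(1+\eta\beta)\ge2\eta\beta-8m\eta^2 .
\end{equation}
We have $|a_T|\le|y_T|$, $\E\log|y_0|^2\le\log(4m)$ and $\E\log|a_0|^2=\E\log\chi^2_2>0$. Summing \eqref{eq:up} and \eqref{eq:down} therefore gives
\[
\frac1T\sum_{i<T}\E g_i\le\frac{\log(4m)}{\eta T}+20m\eta\le2\eps .
\]

Pick $i<T$ uniformly. Choose the real or the imaginary part of $y_i$ with probabilities proportional to their squared lengths, and normalize it to a unit vector $(u,v)$. Given $y_i$, its expected Rayleigh quotient is that of $y_i$. Thus $\mu-2u^T\theta v$ is non-negative with mean at most $3\eps$, and it is at most $60\eps$ with probability at least $0.95$.

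Return $uv^T/(|u||v|)$, or any arm if $u$ or $v$ vanishes. If $u^T\theta v>0$, this arm has value at least $2u^T\theta v$, because $2|u||v|\le1$. Otherwise $\mu\le60\eps$ on the event above, and every arm is $120\eps$-optimal. Running the procedure with $\eps/120$ in place of $\eps$ proves the following.

\begin{proposition}\label{prop:rankone}
For the rank-one $m\times m$ matrices, with $d=m^2$ and $\delta=1/10$, we have $\A\lesssim d\log d$.
\end{proposition}

\subsection{Lower bounds}

The next two lemmas show that any procedure has to pay both for a search and for a refinement. The first concerns a signal in a direction that the procedure tends to neglect. Let $\rho=\inf_\lambda D(G_\lambda)^2$.

\begin{lemma}[Cost of search]\label{lem:search}
For arbitrary $\Z$ we have $\A\ge\rho L/54$. If $\Z=\X$ then $\rho\ge d$.
\end{lemma}
\begin{proof}
Assume $\rho>0$ and take a correct procedure of cost less than $n$. Put
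\[
M=\E_0\sum_{i\le\tau}x_ix_i^T,\qquad\Sigma=\frac{M+n\Sigma_{\lambda^*}}{\E_0\tau+n}.
\]
The matrix $\Sigma$ is invertible and lies in the convex hull of $\{xx^T:x\in\X\}$, so it is the matrix of a design. Also $M\preceq2n\Sigma$. Choose $u=z-z'$ with $\rho'=u^T\Sigma^{-1}u\ge\rho$, and let $\theta=3\eps\Sigma^{-1}u/\rho'$.

Since $\ip u\theta=3\eps$, no point is $\eps$-optimal for both $\theta$ and $-\theta$. After a change of sign if needed, the event that $\hat z$ is not $\eps$-optimal for $\theta$ has $\P_0$-probability at least $1/2$. Its $\P_\theta$-probability is at most $\delta$. Data processing and the chain rule for the Kullback--Leibler divergence give
\[
\frac L6\le\frac12\log\frac1{4\delta}\le KL(\P_0,\P_\theta)=\frac12\theta^TM\theta\le\frac{9n\eps^2}{\rho}.
\]

For the second claim let $x,x'$ be independent draws from a design $\lambda$ with mean $\bar x$. Since $\bar x\bar x^T\preceq\Sigma_\lambda$,
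\[
\E\,(x-x')^T\Sigma_\lambda^{-1}(x-x')=2\big(d-\bar x^T\Sigma_\lambda^{-1}\bar x\big)\ge2(d-1)\ge d .\qedhere
\]
\end{proof}

The second lemma concerns a signal spread over many directions. To compete with the best arm, the procedure must move the posterior mean far from zero. The distance it can move is limited by the energy of the measurements, however they are chosen.

\begin{lemma}[Cost of refinement]\label{lem:refine}
Let $\Z$ be arbitrary. Let $G\sim N(0,\Gamma)$, write $W=W(G)$ and $D=D(G)$, and assume $W\ge8D>0$. Draw $\theta=(4\eps/W)G$. If a procedure stops almost surely and returns an $\eps$-optimal point with probability at least $3/4$ under this prior, then
\[
\E\sum_{i\le\tau}x_i^T\Gamma x_i\ge\frac{W^4}{1024\,D^2\eps^2}.
\]
\end{lemma}
\begin{proof}
Call the left side $\mathcal E$. Put $t=4\eps/W$ and write $\theta=t\Gamma^{1/2}g$ with $g$ standard normal. The posterior of $g$ is $N(\bar g,(I+K)^{-1})$, where $K=t^2\sum_{i\le\tau}\Gamma^{1/2}x_ix_i^T\Gamma^{1/2}$. From $\E|g|^2=d$ and $I-(I+K)^{-1}\preceq K$ we get
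\[
\E|\bar g|^2=\E\tr\big(I-(I+K)^{-1}\big)\le\E\tr K=t^2\mathcal E .
\]
Fix $z_0\in\Z$. The vector $v=\Gamma^{1/2}(\hat z-z_0)$ is determined by the data and the internal randomness, and $|v|\le D$. Therefore
\begin{equation}\label{eq:second}
\E\ip vg^2=\E\big(\ip v{\bar g}^2+v^T(I+K)^{-1}v\big)\le D^2(t^2\mathcal E+1).
\end{equation}

By (F3) and Chebyshev's inequality, $\max_z\ip{z-z_0}G\ge W/2$ except with probability $4D^2/W^2\le1/16$. If in addition $\hat z$ is $\eps$-optimal, then $\ip vg\ge W/2-\eps/t=W/4$. Both events hold with probability greater than $1/2$, so $\E\ip vg^2\ge W^2/32$. With \eqref{eq:second} this yields
\[
t^2\mathcal E\ge\frac{W^2}{32D^2}-1\ge\frac{W^2}{64D^2}.\qedhere
\]
\end{proof}

\subsubsection{Non-Adaptive Sensing}

A non-adaptive procedure does not know which block matters, so it pays for refinement in all of them.

\begin{proposition}\label{prop:nonadapt}
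Suppose $\X$ lies in the Euclidean unit ball and contains the unit spheres of $k$ mutually orthogonal subspaces of dimension $r$. Then $\N\gtrsim kr^2$. In particular $\N\gtrsim dr$ for $\U_{d,r}$, and $\N\gtrsim d^{3/2}$ for the rank-one matrices.
\end{proposition}
\begin{proof}
If $r<512$ then $kr^2\lesssim d$, and Lemma~\ref{lem:search} suffices. Otherwise take a correct non-adaptive procedure of cost $n$. The law of its measurement vectors does not depend on $\theta$. So the projection $\Gamma$ onto one of the subspaces satisfies $\E\sum_ix_i^T\Gamma x_i\le n/k$ under every prior. For $G\sim N(0,\Gamma)$ we have $W(G)=\E|G|\ge\sqrt{r/2}\ge16$ and $D(G)=2$. Lemma~\ref{lem:refine} gives $n/k\gtrsim r^2/\eps^2$.

For $\U_{d,r}$ use the $\lfloor d/r\rfloor$ full blocks. For the rank-one matrices use the $m$ subspaces of matrices supported on one column.
\end{proof}

\subsubsection{Adaptive Sensing}

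\begin{proposition}\label{prop:sandwich}
Every action set satisfies
\[
dL+\frac{w^4}{d^2}\ \le\ dL+b^2\ \lesssim\ \A\ \le\ \N\ \lesssim\ dL+w^2\ \le\ dL+db .
\]
\end{proposition}
\begin{proof}
By \eqref{eq:fixed} and Lemma~\ref{lem:search} it remains to prove $\A\gtrsim b^2$, and we may assume $b\ge2\cdot33^2$. Choose $G$ with $\sigma(G)=1$ and $\E\|G\|\ge\sqrt{b/2}\ge33$. For any $x_0\in\X$,
\[
\|G\|\le\max_{x,x'\in\X}\ip{x-x'}G+|\ip{x_0}G| .
\]
Hence $\E\|G\|\le2W(G)+1$. It follows that $W(G)\ge\E\|G\|/3$ and $W(G)\ge16$, while $0<D(G)\le2$. Each measurement has $x_i^T\Gamma x_i\le1$. By Lemma~\ref{lem:refine}, a correct procedure has cost at least $W(G)^4/(4096\eps^2)\gtrsim b^2/\eps^2$.
\end{proof}

We can now state the main result.

\begin{proposition}[The largest gain]\label{prop:main}
For all $d\ge2$, $0<\eps\le1$ and $0<\delta\le1/10$,
\[
\sup_{\X\subset\R^d}\frac\N\A\asymp1+\sqrt{\frac d{\log(1/\delta)}} .
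\]
If $L\le d$, every action set satisfies $dL\lesssim\A\lesssim d^2$ and $\N\lesssim d\sqrt\A$. Conversely, for every $a\in[dL,d^2]$ there is an action set with $\A\asymp a$ and $\N\asymp d\sqrt a$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:sandwich},
\begin{equation}\label{eq:gain}
\frac\N\A\lesssim1+\frac{db}{dL+b^2}\le1+\min\Big\{\frac bL,\frac db\Big\}\le1+\sqrt{\frac dL}.
\end{equation}
For $L>d$ this proves the first claim, as $\N\ge\A$.

Let $L\le d$. Then $\A\lesssim d^2$ because $b\le d$. Also $L+b\le\sqrt{dL}+b\lesssim\sqrt\A$, so $\N\lesssim d\sqrt\A$. Given $a$, take $\X=\U_{d,r}$ with $r=\lceil\sqrt a\rceil$. A standard normal vector on one full block shows that $b\ge r/2$. Propositions~\ref{prop:balls} and~\ref{prop:sandwich} then give $\A\asymp dL+r^2\asymp a$, and Proposition~\ref{prop:nonadapt} gives $\N\gtrsim d\sqrt a$. The choice $a=dL$ has gain of order $\sqrt{d/L}$.
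\end{proof}

The bound on the gain persists when the measurement vectors and the decisions come from different sets, as in \cite{FJJR}. This covers compressive measurements of bounded energy, where $\X$ is the Euclidean ball, and coordinate-wise measurements.

\begin{proposition}\label{prop:general}
For arbitrary $\Z$ we have $\N\lesssim\big(1+\sqrt{d/L}\big)\A+d\eps^2$.
\end{proposition}
\begin{proof}
We may assume that $\Z$ has two distinct points, so that $\rho>0$. Let $\lambda$ be the average of $\lambda^*$ and a design with $D^2\le2\rho$. Then $G=G_\lambda$ has $\sigma(G)^2\le2d$ and $D(G)^2\le4\rho$. If $W(G)<8D(G)$ then $W(G)^2\lesssim\rho$. Otherwise Lemma~\ref{lem:refine} gives $W(G)^4\lesssim d\rho\A$. Now apply Lemma~\ref{lem:fixed}, and use $\rho\lesssim\A/L$ from Lemma~\ref{lem:search}.
\end{proof}

The last term only accounts for the $O(d)$ measurements lost in rounding the design.

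\begin{remark}
For $\delta=1/10$, Proposition~\ref{prop:sandwich} identifies the hardest action sets: the conditions $\A\asymp d^2$, $\N\asymp d^2$ and $b\asymp d$ are equivalent.
\end{remark}

\begin{remark}
The same argument bounds cumulative regret. Let $b\ge2\cdot33^2$, and suppose an algorithm has expected regret at most $R$ over $T$ rounds whenever $\|\theta\|\le1$. Put $\eps=10R/T$. An arm drawn uniformly from those played is then $\eps$-optimal with probability at least $9/10$. The prior in the proof of Proposition~\ref{prop:sandwich} has $\E\|\theta\|\le12\eps$. If $120\eps\le1$, it gives mass at least $9/10$ to the unit ball, and Lemma~\ref{lem:refine} yields $T\eps^2\gtrsim b^2$. In all cases $R\gtrsim\min\{T,b\sqrt T\}$.
\end{remark}

\section{Geometry of the gain}\label{sec:geometry}

By \eqref{eq:gain}, a large gain requires a large Dvoretzky dimension, that is, an expensive refinement. We now show that it also requires many places to search.

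An \emph{$\alpha$-tree} of height $h$ is a family of points indexed by the nodes of the complete binary tree of height $h$, with the following property. Each internal point is the midpoint of its two children, and these are at $\|\cdot\|$-distance at least $\alpha$ from each other. A single point has height zero. Let $s\ge1$ be the largest height of a $\frac14$-tree in the unit ball of $\|\cdot\|$.

Suppose a Euclidean norm satisfies $\|\theta\|\le|\theta|_*\le C\|\theta\|$. By the parallelogram law, the mean of $|\cdot|_*^2$ grows by at least $1/64$ from one level of the tree to the next. Hence $s\le64C^2$. By (F1) we may take $|\theta|_*^2=d\,\theta^T\Sigma_{\lambda^*}\theta$, which gives $s\le64d$. For $\U_{d,r}$ the usual Euclidean norm gives $s\le64\lceil d/r\rceil$.

\subsection{Procedures}

Fix a correct adaptive procedure of cost $n$. By Lemma~\ref{lem:search}, $n\gtrsim d/\eps^2$. We use this procedure as the search phase of an \emph{estimator} of $\theta$. For any known $\phi\in\R^d$, replacing $Y_i$ by $\pm(Y_i-\ip{x_i}\phi)$ lets us run it on the parameter $\pm(\theta-\phi)$. It then searches for an arm on which the guess $\phi$ is wrong.

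Suppose we know that $\|\theta-c\|\le R$, where $R\ge24\eps$. Fix a finite set $\X_0\subset\X$ such that every $x\in\X$ has an $x'\in\X_0$ with $|\ip{x-x'}\psi|\le\eps$ whenever $\|\psi\|\le2R$. Rounding to $\X_0$ leaves only finitely many cases below, so all choices are measurable. Start from the convex set $V=\{\psi:\|\psi-c\|\le R\}$ and perform $M=2000(s+1)$ rounds of the following steps.
\begin{enumerate}
\item Let $\phi$ be the root of a tallest $\frac R4$-tree contained in $V$.
\item Run the procedure on $\theta-\phi$ and on $\phi-\theta$. Round the outputs to arms $x^+,x^-\in\X_0$.
\item Estimate each of the two numbers $\pm\ip{x^\pm}{\theta-\phi}$ within $\eps$, with error probability at most $1/(2000M)$, by repeated measurement.
\item If the estimate is at least $3R/8$ for some sign, pick such a sign and \emph{cut}: replace $V$ by $\{\psi\in V:\pm\ip{x^\pm}{\psi-\phi}\ge R/4\}$.
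\end{enumerate}
If $V$ becomes empty, stop and return $c$. Otherwise return the guess $\phi$ of a uniformly chosen round.

Every cut lowers the height of the tallest tree in $V$, or empties $V$. To see this, suppose the new set contained a tree of the old height, with root $\phi'$. Then $\|\phi'-\phi\|\ge R/4$. The midpoint of $\phi$ and $\phi'$ lies in the old set by convexity, and it would be the root of a taller tree there. So there are at most $s+1$ cuts.

Call a round bad if $\|\theta-\phi\|>R/2$. In a bad round, one of the two runs has optimal value above $R/2$. Given the past, with probability at least $1/2$ that run succeeds and its estimate is accurate. The estimate then exceeds $R/2-3\eps\ge3R/8$, and a cut is made. Hence the expected number of bad rounds is at most $2(s+1)=M/1000$.

With probability at least $1-1/1000$ all estimates are accurate. In that case no cut removes $\theta$, since $3R/8-\eps\ge R/4$, and $V$ never becomes empty. Finally, step 3 takes $O(\log M/\eps^2)$ measurements. This is $O(n)$ because $s\le64d$. We summarize.

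\begin{lemma}\label{lem:halve}
Let $R\ge24\eps$. For every $\theta$ the routine above uses $O(sn)$ measurements in expectation. If $\|\theta-c\|\le R$, its output is within $R/2$ of $\theta$ with probability at least $1-1/500$.
\end{lemma}

\subsection{Lower bounds}

Adaptivity does not help in estimating $\theta$ under a Gaussian prior, because the posterior covariance is always that of some design. Lemma~\ref{lem:halve} transfers this fact to the search for a good arm.

\begin{proposition}\label{prop:tree}
Every action set satisfies $\A\gtrsim w^2/s$. Consequently
\[
\frac\N\A\lesssim1+\min\Big\{\frac bL,\ \frac db,\ s\Big\}.
\]
\end{proposition}
\begin{proof}
We first record that any centered Gaussian vector $G$ satisfies
\begin{equation}\label{eq:small}
\E\|G\|>3r\quad\Longrightarrow\quad\P(\|G\|\le r)\le3/4 .
\end{equation}
If $\sigma(G)\ge r$, this follows by considering one arm of maximal variance. If $\sigma(G)<r$, it follows from (F3) and Chebyshev's inequality.

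Choose a design $\lambda$ with $\E\|G_\lambda\|\le2w$. Let $R_0=1024\cdot24\eps$ and $t=R_0/(200w)$, and draw $\theta=tG_\lambda$. Then $\|\theta\|\le R_0$ with probability at least $0.99$. Given a correct procedure of cost $n$, apply Lemma~\ref{lem:halve} ten times in succession, starting from $c=0$ and $R=R_0$. This uses a total of $\tau$ measurements, with $\E\tau\lesssim sn$. Since $R_0/1024\le tw/5$, the final estimate satisfies
\[
\P\big(\|\hat\theta-\theta\|\le tw/5\big)\ge0.97 .
\]

The posterior precision of $\theta$ is
\[
t^{-2}\Sigma_\lambda+\sum_{i\le\tau}x_ix_i^T=(t^{-2}+\tau)\Sigma_{\lambda'}
\]
for a design $\lambda'$ that depends on the data. On the event $\{\tau\le t^{-2}\}$, the centered posterior therefore has expected norm at least $tw/\sqrt2>3tw/5$. On that event, (F4) and \eqref{eq:small} show that $\|\hat\theta-\theta\|\le tw/5$ has posterior probability at most $3/4$. Hence $\P(\tau\le t^{-2})\le0.12$, and
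\[
sn\gtrsim\E\tau\ge t^{-2}/2\asymp w^2/\eps^2 .
\]
The bound on the gain now follows from \eqref{eq:fixed}, Lemma~\ref{lem:search} and \eqref{eq:gain}.
\end{proof}

The dependence on $s$ cannot be improved. For $r\ge\sqrt{dL}$ the set $\U_{d,r}$ has gain at least of order $d/r$, and $s\lesssim d/r$.

\begin{proposition}\label{prop:convex}
Let $0<\kappa<1$. Suppose that $\|(\psi+\psi')/2\|\le1-\kappa$ whenever $\|\psi\|,\|\psi'\|\le1$ and $\|\psi-\psi'\|\ge1/4$. Then
\[
dL+\kappa w^2\lesssim\A\le\N\lesssim dL+w^2 .
\]
For the $\ell_p$ ball with $1<p\le2$, both $\A$ and $\N$ have order $dL+d^{3-2/p}$, with constants depending only on $p$.
\end{proposition}
\begin{proof}
Consider a $\frac14$-tree of height $s$ in the unit ball. If two siblings have norm at most $r\le1$, then by rescaling their parent has norm at most $(1-\kappa)r$. One child of the root has norm at least $1/8$, so $(1-\kappa)^{s-1}\ge1/8$. Thus $s\lesssim1/\kappa$, and Propositions~\ref{prop:sandwich} and~\ref{prop:tree} give the first claim.

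For the $\ell_p$ ball, $\|\cdot\|$ is the $\ell_q$ norm with $1/p+1/q=1$. By Clarkson's inequality we may take $\kappa=1-(1-8^{-q})^{1/q}$. The uniform design on the coordinate vectors gives $w\le C_qd^{1/2+1/q}$. Conversely, every design has $\tr\Sigma_\lambda\le1$. So $(\Sigma_\lambda^{-1})_{jj}\ge1/(\Sigma_\lambda)_{jj}\ge d/2$ for at least $d/2$ indices $j$. Jensen's inequality, applied to the absolute values of the coordinates, gives $\E\|G_\lambda\|\gtrsim d^{1/2+1/q}$. Finally $1+2/q=3-2/p$.
\end{proof}

\section{Final remarks}\label{sec:final}

We have determined the largest gain of adaptive sensing for finding an $\eps$-optimal arm, up to absolute constants and at every confidence level $\delta\le1/10$. A search phase followed by a refinement phase, in the spirit of \cite{CT}, realizes this gain on a union of balls. No other strategy on any other action set gains more than a constant factor beyond it.

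We have not found a formula for the adaptive complexity of each individual action set. Our bounds determine it when $b\lesssim L$, when $b\asymp d$, or when $s$ is bounded. In general they leave a factor of order at most $1+\sqrt{d/L}$. We also do not know whether the logarithm in Proposition~\ref{prop:rankone} is needed. Finally, our bounds on the gain use that $\theta$ is unrestricted. They do not apply to parameter classes such as the structured supports of \cite{CT}.

\appendix

\section{Proof of Lemma~\ref{lem:norm}}\label{app:norm}

It is enough to succeed with probability $3/4$ using $O(r/\eps^2)$ measurements, since we can then take the median of $O(\log(1/\gamma))$ repetitions. Let $\nu=|\theta|$, $S=\max\{\nu,\eps\}^2$, $K=120$ and $n=Kr/\eps^2$.

Given an integer $J$, draw $u_1,\dots,u_J$ independently and uniformly from $\{\pm r^{-1/2}\}^r$. For each $u_j$ form two independent averages $Z_j,Z_j'$ of $\lceil n/J\rceil$ measurements. This takes at most $2(n+J)$ measurements, and each average has noise variance at most $J/n$. Put $Q_J=\frac rJ\sum_jZ_jZ_j'$. Since $\E\ip{u_j}\theta^2=\nu^2/r$ and $\E\ip{u_j}\theta^4\le3\nu^4/r^2$,
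\[
\E Q_J=\nu^2,\qquad\Var Q_J\le\frac{2\nu^4}J+\frac{2\nu^2\eps^2}K+\frac{J\eps^4}{K^2}.
\]
Let $Q$ be the same statistic with $J=r$ and the coordinate vectors in place of the $u_j$. Then
\[
\E Q=\nu^2,\qquad\Var Q\le\frac{2\nu^2\eps^2}K+\frac{r\eps^4}{K^2}.
\]

First compute $\hat S=\max\{Q_K,\eps^2\}$. As $\Var Q_K\le5S^2/K$, we have $|\hat S-S|\le S/2$ except with probability $20/K$. Then take fresh measurements. If $\hat S\ge r\eps^2$, compute $\hat Q=Q$. Otherwise compute $\hat Q=Q_J$ with $J=\lceil K\hat S/\eps^2\rceil\le Kr$. The total number of measurements is $O(r/\eps^2)$.

Condition on a value of $\hat S$ with $|\hat S-S|\le S/2$. In the first case $r\eps^2\le3S/2$. In the second case $KS/(2\eps^2)\le J\le3KS/\eps^2$. In both cases $\Var\hat Q\le9S\eps^2/K$, so $|\hat Q-\nu^2|\le\eps\sqrt S$ except with probability $9/K$.

Return $\hat\nu=\sqrt{\max\{\hat Q,0\}}$. If $\nu\ge\eps$ then $|\hat\nu-\nu|\le|\hat Q-\nu^2|/\nu\le\eps$. If $\nu<\eps$ then $|\hat\nu-\nu|\le|\hat Q-\nu^2|^{1/2}\le\eps$. The total error probability is at most $29/120<1/4$.

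\end{document}
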